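\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\pre}{\mathrm{pred}}
\newcommand{\suc}{\mathrm{succ}}

\title{\bfseries Time-Averaging in Token Circulation by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $k$ tokens which are forwarded by the round-robin (rotor-router)
rule on a connected, non-bipartite, symmetric directed graph with $m$ arcs.
Kosowski and Uzna\'nski proved that, once the system is recurrent, every arc
carries $kT/m\pm\widetilde\bigo(\gcd(k,m))$ tokens in any $T$ consecutive
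steps. Their proof combines a topological coloring argument with Bohr sets and
Fourier analysis, and has a further stage for tokens which follow several
different circuits.

We give a short, self-contained proof which relies on counting and elementary
linear algebra, and which treats any number of circuits at once. It also
lowers the error term from $\bigo(\gcd(k,m)\log^2 m)$ to
$\bigo(\gcd(k,m)\log^{3/2} m)$, with explicit constants. The bounds on
idleness in patrolling and on cumulated load discrepancy improve accordingly.
\end{abstract}

\section{Introduction}

A system of particles has the \emph{time-averaging} property if an observer
who stays in one place sees, in the long run, the mean density of the whole
system. The quantitative question is how long the observer has to wait. For
example, let $k$ tokens be spaced as evenly as possible along an Eulerian
circuit of $m$ arcs, and let each advance by one arc per step. Then every arc
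is crossed $kT/m\pm1$ times in any $T$ steps. Such a schedule, however, is
arranged centrally.

Kosowski and Uzna\'nski~\cite{KU} discovered that a local rule does almost as
well. In the \emph{round-robin (RR) dynamics}, each vertex deals out its
tokens to its outgoing arcs in a fixed cyclic order. They showed that in a
recurrent state every arc is crossed $kT/m\pm\widetilde\bigo(\gcd(k,m))$ times
in any $T$ steps, where $\widetilde\bigo$ suppresses factors polylogarithmic
in $m$. We know of no other proof of this theorem.

In this paper we give a simpler proof, with a slightly smaller error term.
As in~\cite{KU}, the task is to write every time shift as a short sum of
elements of a set $A$ of residues, namely the durations of closed walks made
of a few pieces of token trajectories. Our argument has two steps. First, any
real function on $A$ which respects the sums that stay within $A$ must vanish
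at $2$, because each edge is traversed once in each direction. Second, linear
algebra in dimension at most $\log_2 m$ turns this fact into a short
representation of every even residue.

We review earlier work in Section~\ref{sec:overview} and describe the
consequences in Section~\ref{sec:motivation}. The results are stated in
Section~\ref{sec:results}. Section~\ref{sec:sumsets} contains the linear
algebra, Section~\ref{sec:diameter} applies it to circulations, and
Section~\ref{sec:rr} deduces the theorem.

\subsection{Overview of RR Dynamics and Earlier Work}\label{sec:overview}

The RR dynamics was introduced by Priezzhev et al.~\cite{PDDK} under the name
of Eulerian walkers, and is also known as the rotor-router or Propp machine.
It has been studied as a deterministic substitute for random walks~\cite{CS}
and as a load-balancing scheme~\cite{BKKMU}. A single token eventually
repeats an Eulerian circuit~\cite{PDDK,YWB}. For many tokens, Chalopin et
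al.~\cite{CDGKLU} showed that a recurrent state splits the arcs into closed
circuits along which the loads rotate. This is the starting point both
of~\cite{KU} and of our proof. We reprove it in the Appendix.

\paragraph{The earlier proof:}
In~\cite{KU}, the arcs are labeled modulo the greatest common divisor of the
circuit lengths. A three-coloring of a continuous version of the circuits
shows that a Bohr set associated with the self-intersections is trivial. A
relation between Bohr sets and large Fourier coefficients, a growth argument,
and a Fourier count of representations then show that iterated sum-sets cover
all residues. Finally, for several circuits, the labels are aligned along a
spanning tree, and a number-theoretic argument passes from residues to
integers.

\paragraph{Origin of the ingredients:}
From~\cite{KU} we keep the space-time graph $G_\varphi$, the plan of bounding
its diameter through sum-sets, the parity argument, and the estimate of the
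number of circuits by $\gcd(k,m)$. The steps listed in the previous paragraph
are all replaced by Lemma~\ref{lem:sumset} and the
identity~\eqref{eq:average}, which can be seen as an algebraic counterpart of
their coloring argument.

The tools in Lemma~\ref{lem:sumset} are standard. Our additive functions are a
variant of Freiman homomorphisms~\cite{TV}, whose study through the span of
short relations appears, e.g., in~\cite{Green}. Maximal dissociated subsets
are a common system of coordinates~\cite{TV}; see~\cite{BK} for their use in
the related setting of rectification. The rounding step is the usual bound on
the covering radius of a lattice (cf.~\cite{Babai}). We have not seen these
tools combined in the present way.

\subsection{Motivation and Consequences of Results}\label{sec:motivation}

The theorem has two applications, both due to~\cite{KU}. In \emph{patrolling},
the tokens are agents, and the \emph{idleness} is the longest wait between two
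visits to an arc. It cannot be smaller than $m/k$. In \emph{load balancing},
the \emph{cumulated discrepancy} is the largest difference between the numbers
of tokens carried by two arcs over a common interval of time.

\paragraph{Contribution:}
The main contribution is the proof itself. Its quantitative effect is shown in
Table~\ref{tab:results}. We do not revisit the additional bounds of~\cite{KU}
for trees, or in terms of other parameters.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & \emph{Kosowski and Uzna\'nski}~\cite{KU} & \emph{This paper}\\
\midrule
Cumulated discrepancy & $\bigo(\gamma\log^2 m)$ & $\bigo(\gamma\log^{3/2}m)$\\
Idleness, for $k\le m$ & $\bigo(\frac mk\gamma\log^2 m)$
  & $\bigo(\frac mk\gamma\log^{3/2}m)$\\
\bottomrule
\end{tabular}
\caption{Bounds for recurrent states of the RR dynamics, with
$\gamma=\gcd(k,m)$.}
\label{tab:results}
\end{table}

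\section{Exposition of Technical Results}\label{sec:results}

\subsection{Notation}

Throughout, $G=(V,E)$ is a connected, non-bipartite, symmetric directed graph
with $m$ arcs. Loops and parallel arcs are allowed. An arc $e$ leads from
$\pre(e)$ to $\suc(e)$. Symmetry means that $E$ has an involution
$e\mapsto-e$ with $\pre(-e)=\suc(e)$. Logarithms are to base $2$, and
$\Z_\eta$ denotes the integers modulo $\eta$. We put
\[
  K(g)=(2g+1)\left(\tfrac32\log^{3/2}m+2\right).
\]

\subsection{Mixing along a Circulation}

A \emph{circulation} is a permutation $\varphi$ of $E$ such that
$\pre(\varphi(e))=\suc(e)$ for every arc $e$. Its orbits are closed walks,
which we call \emph{cycles}. The undirected graph $G_\varphi$ has vertex set
$V\times\Z$, and an edge between
\[
  (\pre(e),\,t)\quad\text{and}\quad(\pre(\varphi^j(e)),\,t+j)
  \qquad\text{for all } e\in E \text{ and } t,j\in\Z.
\]
Thus one edge of $G_\varphi$ stands for a ride of any length along one cycle,
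forwards or backwards in time.

\begin{lemma}\label{lem:diameter}
If the circulation $\varphi$ has $g$ cycles, then $G_\varphi$ has diameter at
most $K(g)$.
\end{lemma}

The corresponding bound in~\cite{KU} is stated as $\bigo(g\log^2|V|)$.
Lemma~\ref{lem:diameter} improves on it whenever $m$ is polynomial in $|V|$,
in particular if there are no parallel arcs.

\subsection{RR Dynamics and Time-Averaging}

Each vertex has a fixed cyclic order of its outgoing arcs and a pointer to one
of them. A \emph{state} consists of the pointers and the numbers of tokens at
the vertices, with $k\ge1$ tokens in total. In one step, every vertex sends out
all its tokens, one by one, each along the arc indicated by the pointer, and
advances the pointer after each token. The tokens arrive in time for the next
step. A state is \emph{recurrent} if the dynamics returns to it.

Let $L_t(e)$ be the number of tokens sent along $e$ in step $t$, and let
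\[
  C_t^T(e)=L_t(e)+L_{t+1}(e)+\dots+L_{t+T-1}(e)
\]
be the load of $e$ cumulated over $T$ steps.

\begin{theorem}\label{thm:main}
If the state at time $t$ is recurrent, then for every arc $e$ and every
$T\ge1$,
\[
  \left|C_t^T(e)-\frac{kT}{m}\right|\le K(\gcd(k,m))+1.
\]
In particular, the average load of $e$ over these $T$ steps is
$\frac km\pm\bigo\bigl(\gcd(k,m)\log^{3/2}m\,/\,T\bigr)$.
\end{theorem}

This is the main theorem of~\cite{KU}, with an explicit error
term.\footnote{The sum displayed in their statement runs from $t_0$ to
$t_0+T$. The quantity bounded in their proof is $C_{t_0}^T(e)$, which has $T$
terms, as here.}

\section{Sum-sets and Additive Functions}\label{sec:sumsets}

Let $A\subseteq\Z_\eta$. We call a function $f:A\to\R$ \emph{additive} if
$f(a+b)=f(a)+f(b)$ whenever $a$, $b$ and $a+b$ all belong to $A$.

\begin{lemma}\label{lem:sumset}
Let $A=-A\subseteq\Z_\eta$, and let $z\in A$ be such that $f(z)=0$ for every
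additive $f:A\to\R$. Then every multiple of $z$ is a sum of at most
$\frac32\log^{3/2}\eta$ elements of $A$.
\end{lemma}

\begin{proof}
\emph{Coordinates.}
Take a longest list $a_1,\dots,a_r$ of elements of $A$ whose $2^r$ subset sums
are distinct. Then $r\le\log\eta$. For $y\in\Z^r$, put
$\pi(y)=\sum_i y_ia_i\in\Z_\eta$. Appending any $a\in A$ to the list creates
two equal subset sums, and exactly one of them uses the new entry. Hence we
can fix a vector $c(a)\in\{-1,0,1\}^r$ with $\pi(c(a))=a$.

\emph{Relations.}
Consider the set of integer vectors
\[
  R=\{\,c(a)+c(b)-c(a+b)\;:\;a,\,b,\,a+b\in A\,\}.
\]
Each $\rho\in R$ satisfies $\pi(\rho)=0$ and $\|\rho\|_2^2\le9r$. If a linear
functional $\psi$ on $\R^r$ vanishes on $R$, then $\psi\circ c$ is additive,
and so $\psi(c(z))=0$. Therefore $c(z)$ lies in the real span of $R$. Choose a
basis $\rho_1,\dots,\rho_d\in R$ of this span; here $d\le r$.

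\emph{Rounding.}
Given $j\in\Z$, write $j\,c(z)=\sum_i\alpha_i\rho_i$ with $\alpha_i\in\R$. Let
$N_i\in\{\lfloor\alpha_i\rfloor,\lceil\alpha_i\rceil\}$ be independent random
integers with mean $\alpha_i$. Each has variance at most $1/4$. The vector
\[
  y=j\,c(z)-\sum_iN_i\rho_i=\sum_i(\alpha_i-N_i)\rho_i
\]
is integral, satisfies $\pi(y)=jz$, and has
$\mathbb E\|y\|_2^2=\sum_i\mathrm{Var}(N_i)\|\rho_i\|_2^2\le\frac94r^2$.
For some outcome we thus have $\|y\|_1\le\sqrt r\,\|y\|_2\le\frac32r^{3/2}$.
Since $A=-A$, the residue $jz=\pi(y)$ is a sum of $\|y\|_1$ elements of $A$.
\end{proof}

\section{The Diameter of \texorpdfstring{$G_\varphi$}{G-phi}
(Proof of Lemma~\ref{lem:diameter})}\label{sec:diameter}

Fix a vertex $o$, and let $\eta\le m$ be the length of a cycle through $o$.
For $x\in\Z$, let $\delta(x)$ be the distance in $G_\varphi$ from $(o,0)$ to
$(o,x)$. Shifts in time are automorphisms of $G_\varphi$, so
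\[
  \delta(-x)=\delta(x),\qquad \delta(x+x')\le\delta(x)+\delta(x').
\]
Riding around the chosen cycle shows that $\delta(x)\le1$ if $\eta$ divides
$x$. We will apply Lemma~\ref{lem:sumset} to the set
\[
  A=\{\,x\bmod\eta\;:\;x\in\Z,\ \delta(x)\le2g+1\,\}.
\]
It satisfies $A=-A$. Going along an arc out of $o$ and back along its opposite
gives $\delta(2)\le2$, so $2\in A$.

\paragraph{Closing up a ride:}
Since $G$ is connected, any vertex $v$ can be reached from $o$ by a sequence
of rides. A shortest such sequence uses no cycle twice. Hence we can fix an
integer $\tau(v)$ such that $(v,\tau(v))$ is within distance $g$ of $(o,0)$.
For $e\in E$ and $j\ge1$, put
\[
  s_j(e)=\tau(\pre(e))+j-\tau(\pre(\varphi^j(e))).
\]
This is the time it takes to travel from $o$ to $\pre(e)$, ride $j$ arcs
starting with $e$, and return to $o$ by reversing the route chosen for the
endpoint. The trip uses at most $g+1+g$ edges of $G_\varphi$, so
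$\delta(s_j(e))\le2g+1$, and $s_j(e)\bmod\eta$ belongs to $A$. Directly from
the definition,
\begin{equation}\label{eq:relations}
  s_{j+1}(e)=s_j(e)+s_1(\varphi^j(e)),\qquad s_1(e)+s_1(-e)=2.
\end{equation}

\paragraph{Additive functions vanish at $2$:}
Let $f:A\to\R$ be additive, with integer arguments read modulo $\eta$. The
first relation in~\eqref{eq:relations} gives
$f(s_j(e))=\sum_{i=0}^{j-1}f(s_1(\varphi^i(e)))$, by induction on $j$. Sum
this over all arcs. Since $\varphi$ and $e\mapsto-e$ are permutations of $E$,
we get
\begin{equation}\label{eq:average}
  \sum_{e\in E}f(s_j(e))
  =j\sum_{e\in E}f(s_1(e))
  =\frac j2\sum_{e\in E}\bigl(f(s_1(e))+f(s_1(-e))\bigr)
  =\frac{jm}{2}\,f(2).
\end{equation}
The left side is bounded as $j\to\infty$, because $A$ is finite. Hence
$f(2)=0$. By Lemma~\ref{lem:sumset}, every even integer is congruent modulo
$\eta$ to a sum of at most $N=\frac32\log^{3/2}m$ integers, each with
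$\delta\le2g+1$.

\paragraph{Arbitrary shifts:}
Some $s_1(e)$ is odd. Otherwise $\tau$ would have opposite parities at the two
ends of every arc, and $G$ would be bipartite. So one more summand takes care
of odd integers. Adding a multiple of $\eta$ costs at most one edge, and
therefore
\[
  \delta(x)\le(2g+1)(N+1)+1\qquad\text{for all }x\in\Z.
\]
Finally, every vertex $(v,t)$ is within distance $g$ of $(o,t-\tau(v))$. The
diameter of $G_\varphi$ is thus at most $2g+(2g+1)(N+1)+1=K(g)$. \qed

\section{Results for RR Dynamics}\label{sec:rr}

\subsection{Preliminaries}

The trajectory of a recurrent state is periodic, and we extend it periodically
to all $t\in\Z$. Since a vertex serves its outgoing arcs in cyclic order, for
all $t$ and $T$ we have
\begin{equation}\label{eq:fair}
  |C_t^T(e)-C_t^T(e')|\le1\qquad\text{whenever }\pre(e)=\pre(e').
\end{equation}
We also use the following description of recurrent states, proved in the
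Appendix.

\begin{proposition}[Chalopin et al.~\cite{CDGKLU}]\label{prop:circ}
For a periodic trajectory of the RR dynamics, there is a circulation $\varphi$
such that $L_{t+1}(\varphi(e))=L_t(e)$ for all $t\in\Z$ and $e\in E$.
\end{proposition}

\subsection{Time-Averaging (Proof of Theorem~\ref{thm:main})}

Let $\varphi$ be as in Proposition~\ref{prop:circ}, with $g$ cycles. Fix $t$,
$T$ and two arcs $e,e'$. By Lemma~\ref{lem:diameter}, there is a path of
length $\ell\le K(g)$ in $G_\varphi$ from $(\pre(e),t)$ to $(\pre(e'),t)$.
Follow the cumulated load along this path. A ride does not change it, since
$C^T_{t'+j}(\varphi^j(a))=C^T_{t'}(a)$ for every arc $a$ and all $t',j\in\Z$.
At each of the $\ell+1$ vertices of the path we switch between two arcs which
leave the same vertex at the same time. By~\eqref{eq:fair}, this changes the
cumulated load by at most $1$. Hence
\begin{equation}\label{eq:discrepancy}
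  |C_t^T(e)-C_t^T(e')|\le K(g)+1.
\end{equation}
As $\sum_{e'}C_t^T(e')=kT$, averaging over $e'$ gives
\begin{equation}\label{eq:bound}
  \left|C_t^T(e)-\frac{kT}{m}\right|\le K(g)+1.
\end{equation}

It remains to check that $g\le\gcd(k,m)$. If $e$ lies on a cycle of length
$p$, then $L_t(e)$ has period $p$ in $t$, so $C_0^{qp}(e)=q\,C_0^p(e)$ for all
$q\ge1$. Letting $q\to\infty$ in~\eqref{eq:bound} shows that $kp/m=C_0^p(e)$,
which is an integer. So every cycle length is a multiple of $m/\gcd(k,m)$.
The lengths sum to $m$, and the claim follows. \qed

\subsection{Cumulated Discrepancy and Idleness}

\begin{corollary}
In a recurrent state, the cumulated discrepancy is at most $K(\gcd(k,m))+1$,
and every arc is traversed in every interval of more than
$\frac mk\bigl(K(\gcd(k,m))+1\bigr)$ steps.
\end{corollary}

\begin{proof}
The first claim follows from~\eqref{eq:discrepancy}. For the second,
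Theorem~\ref{thm:main} gives $C_t^T(e)>0$ for such an interval.
\end{proof}

\section{Conclusion}

Fast time-averaging of the RR dynamics rests on the two
relations~\eqref{eq:relations}. The first says that rides can be concatenated,
and the second that every arc has an opposite. Our proof leaves open whether
the exponent $3/2$ in Lemma~\ref{lem:diameter} can be lowered to $1$. It also
does not answer the question raised in~\cite{KU} of bounds which are
independent of the number of cycles.

\appendix
\section{Proof of Proposition~\ref{prop:circ}}

We follow the potential argument of~\cite{CDGKLU}. For a vertex $v$ and for
given $t$ and $T$, compare the two lists
\[
  \bigl(C_t^T(e):\suc(e)=v\bigr)\qquad\text{and}\qquad
  \bigl(C_{t+1}^T(e):\pre(e)=v\bigr).
\]
They have the same length, by the symmetry of $G$, and the same sum, because
$v$ forwards all it receives. By~\eqref{eq:fair}, the entries of the second
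list differ by at most $1$. Among integer lists of a given length and sum,
such a list is, up to order, the unique minimizer of the sum of squares.
Summing over $v$, we see that $\sum_eC_t^T(e)^2$ is non-increasing in $t$.
Being periodic, it is constant. So the two lists agree up to order, for all
$v$, $t$ and $T$. In particular, the inequality in~\eqref{eq:fair} also holds
for two arcs entering the same vertex.

Let $e,e'$ both enter $v$. The integer $C_0^T(e)-C_0^T(e')$ cannot be positive
for one value of $T$ and negative for another, since the loads cumulated
between these two times would then differ by at least $2$. Hence there is a
single ordering of the arcs entering $v$ along which $C_0^T$ is non-increasing
for every $T$. In the same way, order the arcs leaving $v$ so that $C_1^T$ is
non-increasing for every $T$.

At each vertex, let $\varphi$ map the $i$-th entering arc to the $i$-th leaving
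arc. This defines a circulation. Sorted lists which agree up to order are
equal, so $C_1^T(\varphi(e))=C_0^T(e)$ for all $T\ge0$. Subtracting these
equations for consecutive values of $T$ gives $L_{t+1}(\varphi(e))=L_t(e)$ for
all $t\ge0$, and by periodicity for all $t\in\Z$. \qed

\end{document}
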